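\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Kirchhoff's laws and the looping rate of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kassel and Wilson found the looping rate of loop-erased random walk on a finite planar graph, and with it the sandpile density, from a formula that counts two-component spanning forests in terms of voltage drops across edges. We prove their formula by sending a unit current out of one component of each forest and adding up voltage drops along the paths of a spanning tree. The proof applies to every finite connected weighted graph, and it uses no determinants and no forests with more than two components. It expresses the ratio of forests to trees as the mean of a sum with one term for each edge of a random spanning tree. On the square lattice each term tends to $1/8$, which is the amount by which the sandpile density exceeds~$2$.
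\end{abstract}

\section{Trees, loops, and sand}

In 1847 Kirchhoff solved the equations of an electric network by summing over its spanning trees \cite{Kirchhoff}. Two much younger objects are governed by the same trees. One is Lawler's \textit{loop-erased random walk} \cite{Lawler}, in which a random walker deletes each loop from its path as soon as the loop closes. The long-run number of deletions per step is the \textit{looping rate}. The other is the \textit{abelian sandpile} \cite{BTW,Dhar}, in which grains of sand are dropped on random vertices, and a vertex holding at least as many grains as its degree passes one grain along each of its edges. Grains that reach a fixed sink vertex disappear. The steady-state number of grains per vertex is the \textit{sandpile density}.

Grassberger conjectured that the sandpile density of $\Z^2$ is $17/8$, which is equivalent to a looping rate of $5/16$ (see \cite{LP}). The first proofs \cite{JPR,PPR,KenyonWilson} reached these fractions by way of transcendental quantities. Kassel and Wilson \cite{KW} then gave a formula for the looping rate of any finite weighted planar graph, from which the values for $\Z^2$ follow by symmetry. The heart of their result is a count of the two-component spanning forests of an arbitrary graph, stated below as \eqref{forest}.

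Their proof of this count starts from a formula of Liu and Chow \cite{LiuChow,Myrvold}, which subtracts a sum over rooted three-component forests from a sum over rooted two-component forests. The Matrix-Tree Theorem turns the terms into minors of the Laplacian, Jacobi's identity turns those into minors of the Green's function, and conservation of current is used to regroup the result. Richman, Shokrieh, and Wu \cite{RSW} derived an equivalent formula in terms of effective resistances, again from the Liu--Chow formula, the Matrix-Tree Theorem, and a determinant identity. Their version has recently been applied to negative correlation in random forests \cite{CR}.

We give a proof that needs none of these three tools. If a unit current enters one component of a forest and leaves the network in the other, then the net current across the edges between the components is~$1$. Adding any such edge to the forest makes a spanning tree, so a sum over forests becomes a sum of voltage drops over the edges of trees. These drops telescope.

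Section~\ref{sec:forests} contains the whole proof of the forest count, and is the new part of this article. In Sections~\ref{sec:lerw} and~\ref{sec:rate} we deduce the looping rate formulas \eqref{tau} and \eqref{rho} and the sandpile density. Here we follow \cite{KW}, with two shortcuts. Section~\ref{sec:lattices} treats periodic lattices, and Section~\ref{sec:open} poses two questions.

\section{Kirchhoff's laws and spanning forests}\label{sec:forests}

Let $\G=(V,E)$ be a finite connected graph with positive edge weights, viewed as conductances, and fix any vertex~$s$. We allow parallel edges and self-loops, since planar duals may have them. A sum over $u\sim v$ has one term for each edge, and $w_{u,v}$ stands for the weight of that edge. The weight $w(H)$ of a subgraph is the product of the weights of its edges. Let $F_1$ be the total weight of the spanning trees, and $F_2$ that of the spanning forests with two components, which we call \textit{two-forests}.

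When a unit current enters at $x$ and leaves at the grounded vertex $s$, the voltage at $u$ is the Green's function $G_{x,u}$. It is the unique solution of $G_{x,s}=0$ and Kirchhoff's current law
\begin{equation}\label{kcl}
\sum_{v:\,v\sim u} w_{u,v}\,(G_{x,u}-G_{x,v})=\one_{\{u=x\}}\qquad(u\neq s).
\end{equation}
Write $A_{u,v}=G_{u,u}-G_{u,v}$. The forest formula of Kassel and Wilson states that
\begin{equation}\label{forest}
\boxed{\;\frac{F_2}{F_1}=\sum_{u\sim v} w_{u,v}\Big[(A_{u,v}-A_{v,u})^2+A_{u,v}A_{v,u}\Big].\;}
\end{equation}

We now prove \eqref{forest}. For a two-forest $F$, let $S(F)$ be the vertex set of the component that avoids~$s$. Let $T$ be a random spanning tree, chosen with probability $w(T)/F_1$. Direct its edges towards~$s$, and write them as $u\to v$. Deleting one of them leaves a two-forest $T-uv$, and $S(T-uv)$ consists of the vertices whose path to $s$ uses that edge. Deletion is a bijection between trees with a chosen edge $u\to v$ and two-forests $F$ with a chosen edge from $u\in S(F)$ to $v\notin S(F)$. Under it, $w(T)=w(F)\,w_{u,v}$.

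Sum \eqref{kcl} over $u\in S(F)$. The edges inside $S(F)$ cancel, which leaves
\[
\one_{\{x\in S(F)\}}=\sum_{\substack{u\sim v\\ u\in S(F),\ v\notin S(F)}} w_{u,v}\,(G_{x,u}-G_{x,v}).
\]
Multiply by $w(F)\psi(F)/F_1$, where $\psi$ is any function on two-forests, sum over $F$, and apply the bijection:
\begin{equation}\label{cut}
\frac1{F_1}\sum_{F:\,x\in S(F)} w(F)\,\psi(F)
=\E\sum_{u\to v}\psi(T-uv)\,(G_{x,u}-G_{x,v}).
\end{equation}
We use this identity twice.

First take $\psi(F)=\one_{\{y\in S(F)\}}$. The sum on the right runs along the path from $y$ to $s$, and telescopes to $G_{x,y}$. So $F_1G_{x,y}$ is the weight of the two-forests with $x,y\in S(F)$, and in particular $G$ is symmetric. By subtraction, $F_1A_{u,v}$ is the weight of those with $u\in S(F)$ and $v\notin S(F)$. For an edge $u\sim v$, the bijection then gives
\begin{equation}\label{arrow}
\Pr[u\to v]=w_{u,v}A_{u,v}.
\end{equation}

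Next take $\psi(F)=(2-\deg_F x)\,\one_{\{x\in S(F)\}}$, where $x\neq s$. Now the sum runs along the path from $x$ to $s$. Deleting the first edge $x\to x'$ of this path lowers the degree of $x$ by one, and deleting a later edge does not change it. So the sum telescopes with one extra term:
\[
\frac1{F_1}\sum_{F:\,x\in S(F)} w(F)\,(2-\deg_F x)
=\E\big[(2-\deg_T x)\,G_{x,x}+A_{x,x'}\big].
\]
Add these equations over $x\neq s$. The numbers $2-\deg$ sum to $2$ over the vertices of any tree, so the left side becomes $2F_2/F_1$. On the right, $2-\deg_T x$ is the outdegree of $x$ minus its indegree, and $G_{s,s}=0$, so
\[
\sum_{x\neq s}(2-\deg_T x)\,G_{x,x}=\sum_{u\to v}(G_{u,u}-G_{v,v})=\sum_{u\to v}(A_{u,v}-A_{v,u}).
\]
The extra terms add up to $\sum_{u\to v}A_{u,v}$. Therefore
\begin{equation}\label{linear}
\frac{F_2}{F_1}=\E\sum_{u\to v}\Big(A_{u,v}-\tfrac12A_{v,u}\Big).
\end{equation}
By \eqref{arrow}, the two directions of an edge $u\sim v$ together contribute $w_{u,v}(A_{u,v}^2-A_{u,v}A_{v,u}+A_{v,u}^2)$ to this expectation. This proves \eqref{forest}.\hfill$\square$

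\medskip

Equation \eqref{linear} shows why \eqref{forest} is quadratic: one factor is the probability of a tree edge, and the other is a voltage. As an example, on a triangle with unit weights the three spanning trees give the sums $\frac43$, $\frac56$, and $\frac56$, whose mean is $F_2/F_1=3/3$.

Some of the ingredients are familiar. The first use of \eqref{cut} recovers classical formulas going back to Kirchhoff (see \cite{Biggs}). Kassel, Kenyon, and Wu \cite{KKW} used the deletion bijection to find the mean size of the cut of a two-forest. Counting each forest once by means of its Euler characteristic is the idea of Myrvold's proof \cite{Myrvold} of the Liu--Chow formula. The mean of $1-\frac12\deg_T x$ is the resistance curvature of Devriendt and Lambiotte \cite{DL}, which also appears in \cite{RSW}, and de Jong and Shokrieh \cite{dJS} average a related energy over rooted spanning trees. The step that we have not seen elsewhere is to apply \eqref{cut} to the degree of the vertex where the current enters. It is this step that removes the three-component forests and the determinants.

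\section{Loop-erased random walk and unicycles}\label{sec:lerw}

From now on $\G$ has at least one edge and no self-loops, and $W$ is the sum of its edge weights. A random walk starts at a vertex $o$, and at each step follows an incident edge chosen with probability proportional to its weight. Each erased loop is either a \textit{backtrack}, which goes out and back along a single edge, or a cycle of $\G$. (In a simple graph, the cycles are the loops of length at least~$3$.) Let $\rho$ be the long-run number of loops erased per step, and $\tau$ the long-run number of cycles. A \textit{unicycle} is a connected spanning subgraph with exactly one cycle. If $U$ is the total weight of the unicycles, then
\begin{equation}\label{rates}
\tau=\frac{U}{WF_1},\qquad
\rho=\tau+\frac1{2W}\sum_{e\in E}w_e\Pr[e\in T].
\end{equation}

To see this, note that the loop-erased path is a Markov chain on the finite set of self-avoiding paths from $o$. The chain is irreducible, since the walk can retrace any such path back to $o$ and then follow any other. So the rates exist almost surely, and equal the corresponding one-step probabilities under the stationary law.

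We construct that law as in \cite{KW}, by a device that also proves the Markov chain tree theorem \cite{AT}. Independently of $T$, pick a directed edge $e$ from $x$ to $y$ with probability $w_e/(2W)$. Given $T$ and $x$, the edge $e$ is a step of the random walk from $x$. Direct $T$ towards $x$, add $e$, and mark $x$. We get a configuration with one arrow out of every vertex, a single directed cycle of arrows, and a mark on that cycle. Every such configuration comes from exactly one pair $(T,e)$. Its probability is the product of the weights of its arrows divided by $2WF_1$, wherever the mark may be on the cycle. Hence moving the mark from $x$ to $y$ preserves the law.

Let $\gamma$ be the path that follows the arrows from $o$ until it reaches the mark. It depends only on $T$ and $x$. Moving the mark extends $\gamma$ by $e$ if $y\notin\gamma$, and cuts $\gamma$ back to $y$ otherwise. This is one step of loop-erased random walk, so the law of $\gamma$ is stationary.

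A loop is erased exactly when $y$ is the vertex at which $\gamma$ first meets the cycle of arrows, and the loop is then that cycle. For each unmarked configuration, exactly one position of the mark has this property. The unmarked configurations are of two kinds: a unicycle with one of the two orientations of its cycle, or a spanning tree with one edge used in both directions. Their total weights are $2U$ and $F_1\sum_e w_e\Pr[e\in T]$. Dividing by $2WF_1$ gives \eqref{rates}.

The two shortcuts relative to \cite{KW} are these. Irreducibility of the path chain (a chain also studied in \cite{QQ}) replaces a coupling argument, and the probabilities $\Pr[e\in T]$ are already known from \eqref{arrow}.

\section{Looping rate and sandpile density}\label{sec:rate}

Now let $\G$ be embedded in the plane, and give each edge $e^*$ of the dual graph $\G^*$ the weight $1/w_e$. A spanning subgraph $H$ of $\G$ is connected if and only if the duals of the edges outside $H$ contain no cycle. By Euler's formula, this correspondence matches spanning trees with spanning trees, and unicycles of $\G$ with two-forests of $\G^*$. It divides every weight by the same factor $\prod_e w_e$, so
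\[
\frac{U}{F_1(\G)}=\frac{F_2(\G^*)}{F_1(\G^*)}.
\]
Ground $\G^*$ at any vertex $s^*$, and let $A_{u^*,v^*}$ be its voltage drops. Substituting \eqref{forest} for $\G^*$ and \eqref{arrow} for $\G$ into \eqref{rates}, we obtain the looping rate formulas of Kassel and Wilson:
\begin{align}
\tau&=\frac1W\sum_{u^*\sim v^*}w_{u^*,v^*}\Big[(A_{u^*,v^*}-A_{v^*,u^*})^2+A_{u^*,v^*}A_{v^*,u^*}\Big],\label{tau}\\
\rho&=\tau+\frac1{2W}\sum_{u\sim v}w_{u,v}^2\,(A_{u,v}+A_{v,u}).\label{rho}
\end{align}
They hold for all positive edge weights and all choices of $o$, $s$, and $s^*$.

With unit weights we have $W=|E|$, and \eqref{rates} gives $\rho=\tau+(|V|-1)/(2|E|)$. In this case the sandpile density $\bar\sigma$ follows as in \cite{LP,KW}. The steady state of the sandpile with sink $s$ is uniform on its recurrent configurations \cite{Dhar}. Merino's theorem \cite{Merino} states that, if $|\sigma|$ denotes the number of grains in $\sigma$, then
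\[
\sum_{\sigma\text{ recurrent}}z^{|\sigma|-|E|+\deg s}=\sum_{H}(z-1)^{|H|-|V|+1},
\]
where $H$ runs over the edge sets of connected spanning subgraphs. At $z=1$ the right side has value $F_1$ and derivative $U$. Thus $\E|\sigma|=|E|-\deg s+U/F_1$, and
\begin{equation}\label{sand}
\bar\sigma=\frac{\E|\sigma|}{|V|}=\frac{(1+\tau)\,|E|-\deg s}{|V|}.
\end{equation}

\section{Periodic lattices}\label{sec:lattices}

Let $\Lat$ be a connected, unweighted, $\Z^2$-periodic plane graph with finitely many vertices and edges per period, and let $\delta$ be its mean degree. Draw a simple cycle in the dual lattice $\Lat^*$ that goes around an $n\times n$ block of periods, staying within bounded distance of its boundary. Form $\G_n$ by merging everything outside the cycle into a sink. Then $\G_n^*$ is the part of $\Lat^*$ on or inside the cycle, and we place $s^*$ on the cycle.

Both $\Lat$ and $\Lat^*$ are recurrent. In this situation, the uniform spanning trees of finite connected subgraphs exhausting $\Lat^*$ converge in law to a random spanning tree of $\Lat^*$. The limit does not depend on the exhaustion, and almost surely it has only one end \cite{BLPS}. Direct this tree towards its end. Every vertex has finitely many descendants, so its outgoing edge can be read off from a finite, though random, neighborhood. By \eqref{arrow}, as the distance from $u^*$ to the cycle grows, $A_{u^*,v^*}$ therefore tends to the probability that $u^*\to v^*$ in the infinite tree.

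Equation \eqref{arrow} also gives $0\leq A_{u^*,v^*}\leq1$ on every edge, so the edges near the cycle are negligible in \eqref{tau}. Hence $\tau$ converges to the average, over the edges of one period, of the bracket in \eqref{tau} evaluated at the limiting probabilities. In the limit,
\[
\rho=\tau+\frac1\delta,\qquad \bar\sigma=\frac\delta2\,(1+\tau).
\]
The limiting probabilities sum to $1$ at each vertex and respect the symmetries of the lattice. If the symmetries fixing $u^*$ permute its edges transitively, then $A_{u^*,v^*}\to1/\deg u^*$. This gives the values in Table~\ref{values}, all of which appear in \cite{KW}. Less symmetric lattices require a separate evaluation of the voltage drops, and several are worked out there.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|c|c|c|c|}
\hline
lattice & $A_{u^*,v^*},\ A_{v^*,u^*}$ & $\tau$ & $\rho$ & $\bar\sigma$\\
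\hline
square & $1/4,\ 1/4$ & $1/16$ & $5/16$ & $17/8$\\
triangular & $1/3,\ 1/3$ & $1/9$ & $5/18$ & $10/3$\\
honeycomb & $1/6,\ 1/6$ & $1/36$ & $13/36$ & $37/24$\\
kagom\'e & $1/3,\ 1/6$ & $1/12$ & $1/3$ & $13/6$\\
dice & $1/4,\ 1/4$ & $1/16$ & $5/16$ & $17/8$\\
\hline
\end{tabular}
\caption{Limiting values for five lattices on which symmetry determines the voltage drops.}
\label{values}
\end{table}

For the square lattice one can read the answer directly from \eqref{linear}. Each edge of the dual tree contributes $\frac14-\frac18=\frac18$ in the limit, and there is asymptotically one such edge per vertex. Adding $|E|/|V|\to2$ gives the sandpile density $2+\frac18$.

\section{Open problems}\label{sec:open}

The variance of the amount of sand on a planar graph involves the three-component forests of the dual \cite{KW}. Can the argument of Section~\ref{sec:forests} be repeated to count these in a form suited to lattice limits?

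\medskip

Multiplied by $F_1^2$, formula \eqref{forest} becomes an identity between polynomials in the edge weights, whose terms count pairs of forests. Our proof uses voltage drops of both signs and a division by~$2$. Is there an equally short proof by an explicit bijection?

\end{document}
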